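\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Torsion homology in negative curvature]{A short proof of the volume bound for torsion homology in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Gelander and Sauer proved that, outside dimension $3$, the torsion in the homology of a manifold of pinched negative curvature is at most exponential in the volume. Their proof constructs a small simplicial model of the thick part. We give a short proof that needs no such model: the homology embeds in that of a pair of nerves formed from an arbitrary net in the thick part. The argument applies whenever the sectional curvature lies in $[-1,0)$.
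\end{abstract}
\maketitle

\section{Introduction}

\subsection{Torsion and volume}
In negative curvature, volume limits the size of homology. For the Betti numbers this is a theorem of Gromov~\cite{BGS85}. The corresponding statement for torsion is the main result of Bader, Gelander and Sauer~\cite[Theorem~1.2]{BGS20}. They assume that the dimension is not $3$ and that the sectional curvature lies in $[-1,-a]$ for some $a>0$. We give a short proof of their theorem, in the following more general form.

\begin{theorem}\label{thm:main}
For each $d$ there is a constant $C_d$ with the following property. If $M$ is a complete Riemannian $d$-manifold with $-1\le\sec<0$ and $(d,k)\ne(3,1)$, then
\[
 \log|\tors H_k(M;\bbZ)|\le C_d\vol(M).
\]
\end{theorem}

The manifold may be non-compact or non-orientable. The case $(d,k)=(3,1)$ has to be excluded, as Dehn fillings show; see \cite{Gro78} and \cite[\S1.4]{BGS20}.

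\subsection{An embedding in place of a simplicial model}
Following~\cite{BGS20}, a \emph{$(D,n)$-pair} is a simplicial complex $N$ with at most $n$ vertices, each on at most $D$ edges, together with a subcomplex $N_0$. For fixed $D$, the torsion in $H_k(N,N_0)$ is at most exponential in $n$ (Lemma~\ref{lem:torsion}). This bound passes to subgroups, so the essential point is the following.

\begin{theorem}\label{thm:embedding}
For each $d\ge2$ there are $D,c>0$ with the following property. Let $M$ be a complete $d$-manifold of finite volume with $-1\le\sec<0$. Suppose that $k\ge2$, or that $k=1$ and $d\ge4$. Then $H_k(M;\bbZ)$ is isomorphic to a subgroup of $H_k(N,N_0;\bbZ)$ for some $(D,c\vol(M))$-pair $(N,N_0)$.
\end{theorem}

Here is the argument for $k\ge2$. Let $T$ be the union of the thin tubes around the short closed geodesics. Cover the thick part by small balls. Let $N$ be the nerve of these balls and $N_0$ the nerve of those that lie in $T$. The thick part and the tubes together carry the homology of $M$, so excision factors the natural map $H_k(M)\to H_k(M,T)$ as
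\[
 H_k(M)\longrightarrow H_k(N,N_0)\longrightarrow H_k(M,T).
\]
The composite is injective because $H_k(T)=0$. Hence so is the first arrow. The balls may protrude from the thick part and create any amount of spurious topology without affecting this conclusion.

\subsection{Earlier work}
The proof in~\cite{BGS20}, which builds on~\cite{Gel04}, produces a pair of nerves homotopy equivalent to a thick part and its boundary. To rule out spurious topology it uses displacement thresholds adapted to the central series of the cusp groups, angle estimates for the resulting sublevel sets, and a retraction that preserves the individual balls. Senska~\cite{Sen} extended the theorem to visibility manifolds with $-1\le\sec<0$. He also constructs a homotopy equivalence, by cutting the covering sets and continuing them along flow lines. Our proof replaces these constructions by Proposition~\ref{prop:factor}. It does not recover the simplicial model itself, or the counting theorems derived from it.

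The recent bounds of Kapon--Slutsky~\cite{KS} and Qian~\cite{Qian} cover wider classes of spaces, but concern Betti numbers. We have not found the torsion bound in the literature without a pinching or visibility hypothesis. The class $-1\le\sec<0$ includes Fujiwara's examples~\cite{Fuj}, whose ends are circle bundles over hyperbolic manifolds.

Several of our ingredients are borrowed. The use of Gabber's estimate, and the treatment of low degrees by codimension and of high degrees by homology relative to the tubes, follow~\cite[\S5]{BGS20}. Estimating the rank of an inclusion through an intermediate union of balls goes back to Gromov~\cite{Gro81}, and is routine in persistent homology~\cite{CO}. The Morse function of \S\ref{sec:thin} and the convexity argument that locates its critical points are Gromov's method from~\cite{BGS85}; see also \cite{Gel11,Sam}. Our contribution is the observation that a factorization through a pair of nerves suffices for the torsion bound.

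\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains two standard lemmas on simplicial pairs. The factorization is proved in \S\ref{sec:factor}. In \S\ref{sec:thin} we derive from the Margulis lemma the qualitative facts about the thin part that we need; in pinched curvature they are classical. The two theorems are deduced in \S\ref{sec:conclusion}. No result of \cite{BGS20} or \cite{Sen} is used. Manifolds are connected and homology has integer coefficients.

\section{Simplicial preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:nerve}
Let $\calU$ be a finite family of open subsets of a manifold, all of whose non-empty intersections are contractible, and let $\calV$ be a subfamily. Write $U,V$ for their unions and $N,N_0$ for their nerves. Then $H_*(U,V)\cong H_*(N,N_0)$.
\end{lemma}

\begin{proof}
Let $\Delta\calU\subset U\times N$ be the union of the sets $(U_0\cap\dots\cap U_j)\times\sigma$, where $\sigma$ runs over the simplices of $N$ and $U_0,\dots,U_j$ are the vertices of $\sigma$. The nerve theorem says that the projections of $\Delta\calU$ to $U$ and to $N$ are homotopy equivalences~\cite[\S4.G]{Hat}. They restrict to the corresponding projections of $\Delta\calV$. Now apply the five lemma.
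\end{proof}

The next estimate is due to Gabber; see~\cite{Sou}.

\begin{lemma}\label{lem:torsion}
For every $(D,n)$-pair $(N,N_0)$ and every $k$,
\[
 \log|\tors H_k(N,N_0)|\le 2^{D}\log(D+1)\cdot n .
\]
\end{lemma}

\begin{proof}
There are at most $2^Dn$ simplices, each with at most $D+1$ vertices. So the matrix $\partial$ of the relative boundary map from degree $k+1$ to degree $k$ has rank $s\le2^Dn$, and its columns have Euclidean norm at most $\sqrt{D+1}$. The group $H_k(N,N_0)$ is a subgroup of $\coker\partial$. By the Smith normal form, $|\tors\coker\partial|$ is the greatest common divisor of the $s\times s$ minors of $\partial$. By Hadamard's inequality these minors have absolute value at most $(D+1)^{s/2}$.
\end{proof}

\section{A factorization in non-positive curvature}\label{sec:factor}

Let $M=\Gamma\backslash X$ be a complete $d$-manifold of finite volume with $-1\le\sec\le0$, where $X$ is the universal cover. For $\gamma\in\Gamma$ and $x\in X$ put
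\[
 d_\gamma(x)=\dist(x,\gamma x),\qquad \rho(x)=\min_{\gamma\ne1}d_\gamma(x).
\]
The function $\rho$ is $2$-Lipschitz and descends to $M$, where it is twice the injectivity radius. We write $M_{\ge t}=\{\rho\ge t\}$ and $M_{<t}=\{\rho<t\}$. All balls are open.

By volume comparison~\cite[Theorem~3.101]{GHL}, a ball of radius $s$ in $M$ has volume at most $v_h(s)$, and at least $v_e(s)$ if its centre lies in $M_{\ge2s}$. Here $v_h$ and $v_e$ are the volumes of balls in hyperbolic and Euclidean $d$-space. In particular, for $t>0$ a $t$-separated subset of $M_{\ge t}$ has at most $\vol(M)/v_e(t/2)$ points, so $M_{\ge t}$ is compact.

\begin{prop}\label{prop:factor}
Given $d$ and $\epsilon>0$ there are $D,c>0$ such that the following holds for every $M$ as above. Let $T$ be a union of components of $M_{<\epsilon}$, possibly empty, and let $W\subset M_{\ge\epsilon/2}\cup T$. Then there is a $(D,c\vol(M))$-pair $(N,N_0)$ such that the natural map $H_*(W)\to H_*(M,T)$ factors through $H_*(N,N_0)$.
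\end{prop}

\begin{proof}
Put $r=\epsilon/8$ and choose a maximal $r$-separated subset $Z$ of $M_{\ge4r}$. Let $\calU$ be the family of balls $B(z,r)$, $z\in Z$, and let $\calV$ consist of those contained in $T$. Define $U,V,N,N_0$ as in Lemma~\ref{lem:nerve}. By maximality, $M_{\ge4r}\subset U$.

\smallskip\noindent\emph{The size of the nerve.}
The balls $B(z,r/2)$ are disjoint. If $B(z',r)$ meets $B(z,r)$, then $B(z',r/2)\subset B(z,5r/2)$. So $(N,N_0)$ is a $(D,c\vol(M))$-pair with $c=1/v_e(r/2)$ and $D=c\,v_h(5r/2)$.

\smallskip\noindent\emph{The intersections.}
Suppose that $B(z_0,r),\dots,B(z_j,r)$ have a common point. Lift it to $X$, and choose lifts $\tilde z_i$ at distance less than $r$ from the lifted point. The ball $B(\tilde z_0,r)$ maps homeomorphically onto $B(z_0,r)$. If it meets $B(\gamma\tilde z_i,r)$, then $d_\gamma(\tilde z_i)<4r$, so $\gamma=1$. Hence $\bigcap_iB(z_i,r)$ is homeomorphic to the convex set $\bigcap_iB(\tilde z_i,r)$, and Lemma~\ref{lem:nerve} applies.

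\smallskip\noindent\emph{The factorization.}
Consider the open set $Q=V\cup(T\cap M_{<4r})$, which lies in $T$. If a ball of $\calU$ meets $T\cap M_{<4r}$, then $\rho<8r=\epsilon$ on the whole ball. Being connected, that ball lies in $T$ and so belongs to $\calV$. Thus $U\cap Q=V$, and excision gives
\[
 H_*(U\cup Q,Q)\cong H_*(U,V)\cong H_*(N,N_0).
\]
Finally $W\subset M_{\ge4r}\cup T\subset U\cup Q$, so we have inclusions of pairs
\[
 (W,\emptyset)\subset(U\cup Q,Q)\subset(M,T).\qedhere
\]
\end{proof}

\section{The thin part in negative curvature}\label{sec:thin}

From now on $d\ge2$ and $-1\le\sec<0$. The Margulis lemma~\cite[\S8]{BGS85} provides $\epsilon=\epsilon(d)>0$ such that for every $x\in X$ the group
\[
 \Gamma_x=\langle\gamma\in\Gamma: d_\gamma(x)<\epsilon\rangle
\]
has a normal nilpotent subgroup of finite index. We fix this $\epsilon$, and call $\gamma$ \emph{short at $x$} if $\gamma\ne1$ and $d_\gamma(x)<\epsilon$.

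\begin{prop}\label{prop:thin}
There is a union $T$ of components of $M_{<\epsilon}$, and there are sets $W\subset M_{\ge\epsilon/2}\cup T$ and $W_0\subset M_{\ge\epsilon/2}$, such that:
\begin{enumerate}
\item $H_k(T)=0$ for $k\ge2$;
\item $H_k(W)\to H_k(M)$ is an isomorphism for all $k$;
\item $H_1(W_0)\to H_1(M)$ is an isomorphism if $d\ge4$.
\end{enumerate}
\end{prop}

In pinched curvature this is contained in the classical thick-thin decomposition~\cite[\S10]{BGS85}: take for $T$ the tubes, for $W_0$ the thick part, and for $W$ their union. We give a direct proof, in three steps, that needs no pinching.

We use the following standard facts; see \cite[\S4]{BO} and \cite[\S\S1,\,6]{BGS85}. The group $\Gamma$ is torsion-free. Let $\gamma\in\Gamma\setminus\{1\}$.
\begin{itemize}
\item[(A)] The element $\gamma$ preserves at most one geodesic line, its \emph{axis}, and acts on it by a translation. The function $d_\gamma$ is smooth and convex, and it is strictly convex along every line that $\gamma$ does not preserve.
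\item[(B)] If $C\subset X$ is non-empty, closed, convex and $\gamma$-invariant, then the nearest point projection $\pi_C$ is $1$-Lipschitz and commutes with $\gamma$. Hence $d_\gamma(\pi_Cx)\le d_\gamma(x)$ for all $x$.
\end{itemize}
The strict convexity in (A) comes from the second variation formula. As $\sec<0$, the second derivative of $d_\gamma$ along a line $\ell$ can vanish at $x\in\ell$ only if $\ell$ and $\gamma\ell$ are both tangent to the segment $[x,\gamma x]$, and then $\gamma\ell=\ell$.

\subsection*{Step 1: Virtually nilpotent groups}

\begin{lemma}\label{lem:nilpotent}
Let $G<\Gamma$ be a non-trivial group with a normal nilpotent subgroup $L$ of finite index.
\begin{enumerate}
\item[(a)] If some $\gamma\in G\setminus\{1\}$ has an axis $A$, then $G$ preserves $A$.
\item[(b)] If $x\in X$ lies on no $G$-invariant line, then there is $v\in T_xX$ with $\langle\nabla d_\gamma,v\rangle<0$ for all $\gamma\in G\setminus\{1\}$.
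\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is infinite, $L$ is non-trivial. Pick $\alpha\ne1$ in the centre of $L$. Its $G$-conjugates $\alpha_1,\dots,\alpha_m$ are finite in number and central in $L$.

(a) Some power $\gamma^n\ne1$ lies in $L$. Each $\alpha_i$ commutes with $\gamma^n$ and so preserves its unique axis $A$. Thus $A$ is the axis of every $\alpha_i$. For $\beta\in G$ the line $\beta A$ is the axis of $\beta\alpha\beta^{-1}$, which is one of the $\alpha_i$. Hence $\beta A=A$.

(b) By (a) and (A), each $d_\gamma$ with $\gamma\in G\setminus\{1\}$ is strictly convex along every line through $x$. The same holds for the convex $G$-invariant function $f=\sum_id_{\alpha_i}$. Since $f(x)=f(\alpha x)$, the midpoint $y$ of $[x,\alpha x]$ satisfies $f(y)<f(x)$. So $C=\{f\le f(y)\}$ is a non-empty closed convex $G$-invariant set that misses $x$. Let $v$ be the direction from $x$ to $\pi_Cx$. For $\gamma\in G\setminus\{1\}$ we have $d_\gamma(\pi_Cx)\le d_\gamma(x)$ by (B), and strict convexity gives $\langle\nabla d_\gamma,v\rangle<0$.
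\end{proof}

\subsection*{Step 2: The tubes}
Let $\tilde T\subset X$ be the set of points at which some element with an axis is short. For $x\in\tilde T$, Lemma~\ref{lem:nilpotent}(a) applied to $\Gamma_x$ shows that all elements short at $x$ share one axis $A_x$. Put $\tilde S=\{x\in\tilde T:x\in A_x\}$, and let $S\subset T$ be the images of $\tilde S\subset\tilde T$ in $M$.

An element that is short at a point is short nearby. So $\tilde T$ is open and $A_x$ is locally constant. Moreover, an element that is short at a limit point of $\tilde T$ is short at some point of $\tilde T$, and therefore has an axis. Hence $T$ is open and closed in $M_{<\epsilon}$, so it is a union of components.

The set $\tilde S$ is the union of the axes of the elements of translation length less than $\epsilon$. These lines are pairwise disjoint by Lemma~\ref{lem:nilpotent}(a), and form a locally finite family since $\Gamma$ is discrete. So $S$ is a properly embedded $1$-dimensional submanifold of $M$.

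Slide each $x\in\tilde T$ along the segment to its projection on $A_x$. By (B) and convexity, an element that is short at $x$ stays short along the way. This is therefore a $\Gamma$-equivariant deformation retraction of $\tilde T$ onto $\tilde S$. Thus $T\simeq S$, which proves~(1).

\subsection*{Step 3: A gradient flow}
Choose a smooth function $g\colon(0,\infty)\to[0,\infty)$ with $g'<0$ on $(0,\epsilon)$, $g=0$ on $[\epsilon,\infty)$, $g(\epsilon/2)=1$, and $g(t)\to\infty$ as $t\to0$. The locally finite sum
\[
 F=\sum_{\gamma\ne1}g\circ d_\gamma
\]
descends to a smooth function on $M$, and $\{F>0\}=M_{<\epsilon}$. Since $F\ge g\circ\rho$, the sets $\{F\le a\}$ are compact and $\{F<1\}\subset M_{\ge\epsilon/2}$.

\begin{lemma}\label{lem:critical}
Every point of $S$ is a local maximum of $F$. Every other critical point is a zero of $F$.
\end{lemma}

\begin{proof}
We work in $X$. Let $q\in\tilde S$ and let $x$ be so close to $q$ that $x\in\tilde T$ and $A_x=A_q$. Each $\gamma$ that is short at $x$ translates this line, so $d_\gamma(q)\le d_\gamma(x)$ by (B). Hence $F(x)\le F(q)$.

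Now let $x\notin\tilde S$ and $F(x)>0$. Then $\Gamma_x$ is non-trivial and preserves no line through $x$. For the vector $v$ of Lemma~\ref{lem:nilpotent}(b),
\[
 \langle\nabla F,v\rangle=\sum_{\gamma\text{ short at }x}g'(d_\gamma(x))\,\langle\nabla d_\gamma,v\rangle>0.\qedhere
\]
\end{proof}

The flow $\phi_t$ of $-\nabla F$ on $M$ exists for all $t\ge0$, because sublevel sets are compact. It fixes $S$ and $\{F=0\}$ pointwise. So it preserves $M\setminus S$ and $M_{<\epsilon}$, hence each component of $M_{<\epsilon}$, and hence $T$.

We claim that $F(\phi_tx)\to0$ for every $x\notin S$. This is clear if $F(x)=0$. Otherwise $F(\phi_tx)$ decreases strictly to a limit $a$. The orbit stays in a compact set and $\int_0^\infty|\nabla F(\phi_tx)|^2\,dt<\infty$, so it accumulates at a critical point $q$ with $F(q)=a$. This point is not a local maximum, since $F>a$ on the orbit. By Lemma~\ref{lem:critical}, $a=0$.

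Define the open sets
\[
 W_0=\{F<1\}\setminus S,\qquad W=W_0\cup T .
\]
In each of the pairs $(M,W)$ and $(M\setminus S,W_0)$, the flow preserves both spaces, and every orbit in the larger space enters the smaller one. So every compact subset of the larger space, in particular the support of any relative cycle, is carried into the smaller one by some $\phi_t$. Therefore
\[
 H_*(M,W)=0\qquad\text{and}\qquad H_*(M\setminus S,W_0)=0 .
\]
The first equation is~(2). If $d\ge4$, then $S$ has codimension at least $3$, so $M\setminus S\to M$ is an isomorphism on $\pi_0$ and $\pi_1$ by general position. Together with the second equation this gives~(3), and Proposition~\ref{prop:thin} is proved.\qed

\section{Proofs of the theorems}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Take $T$, $W$ and $W_0$ from Proposition~\ref{prop:thin}, and take $D,c$ from Proposition~\ref{prop:factor} with $\epsilon=\epsilon(d)$. These constants depend only on $d$.

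Let $k\ge2$. The map $H_k(W)\to H_k(M)$ is an isomorphism, and $H_k(M)\to H_k(M,T)$ is injective because $H_k(T)=0$. By Proposition~\ref{prop:factor} their composite factors through $H_k(N,N_0)$ for a $(D,c\vol(M))$-pair $(N,N_0)$. So $H_k(M)\cong H_k(W)$ embeds in $H_k(N,N_0)$.

For $k=1$ and $d\ge4$, apply Proposition~\ref{prop:factor} with $W_0$ in place of $W$ and $\emptyset$ in place of $T$. The isomorphism $H_1(W_0)\to H_1(M)$ then factors through the first homology of such a pair, which again gives an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\vol(M)<\infty$. There is no torsion if $k=0$ or $d\le1$. If $(d,k)=(2,1)$, torsion occurs only for closed non-orientable surfaces. It then has order $2$, while $\vol(M)\ge-2\pi\chi(M)\ge2\pi$ by Gauss--Bonnet. In all remaining cases, Theorem~\ref{thm:embedding} and Lemma~\ref{lem:torsion} give
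\[
 \log|\tors H_k(M)|\le\log|\tors H_k(N,N_0)|\le 2^D\log(D+1)\,c\,\vol(M).\qedhere
\]
\end{proof}

\end{document}
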